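\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Point vortices and quasi-geostrophic equation]{Uniform approximation of solutions to quasi-geostrophic equation by point vortices}
\author{Claude}
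\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the dissipative quasi-geostrophic equation from $N$ identical point vortices driven by independent $\alpha$-stable processes, without regularizing the interaction. The joint law of the vortices is bounded by a fixed power of the law of $N$ independent samples from the solution, with constants independent of $N$. The bound has an additive error, which is zero for $\alpha>1$ and tends to zero for $\alpha\leq1$. We deduce convergence at the optimal rate $N^{-1/2}$ and relative estimates down to the distance between particles. The results are uniform in time for $1\leq\alpha<2$, and hold while the solution stays smooth for $0<\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<2$. We consider nonnegative solutions of the dissipative quasi-geostrophic equation in the plane,
\begin{equation}\label{qg}
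\left\{
\begin{array}{l}
\theta_t+u\cdot\nabla\theta+(-\Delta)^{\alpha/2}\theta=0,\qquad u=R^\perp\theta,\\
\theta(0,x)=\theta_0(x).
\end{array}\right.
\end{equation}
The velocity is the singular integral $u=K*\theta$, where $K=\nabla^\perp g$ and $g(x)=1/(2\pi|x|)$. We write $p(t,x)$ for the kernel of the semigroup $P_t$ generated by $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$. The initial datum is assumed to be smooth and to satisfy
\begin{equation}\label{data}
\theta_0(x)\geq c\,p(1,x),\qquad |\nabla^k\theta_0(x)|\leq C_k\,p(1,x),\quad k=0,1,2,\dots,
\end{equation}
with some $c>0$. Its size is arbitrary. We put $M=\int\theta_0$ and $\rho=\theta/M$.

Equation \eqref{qg} comes from geophysics and has long served as a model for three-dimensional fluids \cite{CMT}. It has a unique local solution which is continuous in time with values in every $H^k$. This solution is global in the subcritical case $\alpha>1$ \cite{CW} and in the critical case $\alpha=1$ \cite{KNV,CV,DD}. For $\alpha<1$ global regularity is an open problem; see \cite{CH} for partial regularity. We let $I=[0,\infty)$ if $\alpha\geq1$. If $\alpha<1$, then $I=[0,T_0]$ is any compact interval on which the smooth solution exists.

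Jakubowski and Serafin \cite{JS} proved that, for $1<\alpha<2$ and nonnegative $\theta_0\in L^{2/(\alpha-1)}$,
\begin{equation}\label{JS}
C^{-1}P_t\theta_0\leq\theta(t,\cdot)\leq CP_t\theta_0,\qquad |\nabla^k\theta(t,\cdot)|\leq C_kt^{-k/\alpha}P_t\theta_0 .
\end{equation}
Thus the solution looks pointwise like the density of a cloud of $\alpha$-stable particles. It is natural to ask whether it really is one. The candidate is the system of point vortices
\begin{equation}\label{vort}
X_i(t)=X_i(0)+\frac MN\int_0^t\sum_{j\neq i}K\big(X_i(s)-X_j(s)\big)\,ds+Z_i(t),\qquad i=1,\dots,N.
\end{equation}
Here the $Z_i$ are stable processes with generator $\Delta^{\alpha/2}$, the $X_i(0)$ have density $\rho(0,\cdot)$, and all of these are independent. We write $\X=(X_1,\dots,X_N)$.

For the Navier--Stokes equation, with the Biot--Savart kernel and Brownian noise, the corresponding question was answered by Osada \cite{O} and by Fournier, Hauray and Mischler \cite{FHM}. Jabin and Wang \cite{JW} bounded the relative entropy of the system on the torus. Their bound was made uniform in time in \cite{GLM} and carried over to the plane in \cite{FW}. The kernel in \eqref{vort} is of size $|x|^{-2}$. It is one order more singular than the Biot--Savart kernel and is not locally integrable, while the noise is weaker than Brownian. The modulated energy method treats this kernel when there is no noise \cite{S}, or when the noise is common to all particles \cite{NRS}. With independent Brownian noises it applies to kernels less singular than the Coulomb one \cite{RS} and to gradient flows \cite{BJW,CRS}. Stable noise was studied in \cite{Sa} for milder kernels of Keller--Segel type, and in \cite{HJ} for kernels mollified at a scale depending on $N$.

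We know of no earlier quantitative result for \eqref{vort} itself. Our main theorem compares its whole joint law with that of independent particles.

\begin{thm}\label{thm:main}
Assume \eqref{data}. For every $N\geq2$ the system \eqref{vort} has a unique global solution without collisions. There are constants $C>0$ and $\gamma\in(0,\frac12]$, and numbers $e_N\geq0$, such that for all $N\geq2$, $t\in I$ and Borel sets $A\subset\R^{2N}$,
\begin{equation}\label{main}
\PP\big(\X(t)\in A\big)\leq C\Big(\int_A\rho(t,x_1)\cdots\rho(t,x_N)\,d\x\Big)^{\gamma}+e_N .
\end{equation}
If $\alpha>1$, then $e_N=0$. If $\alpha=1$, then $e_N=O(N^{-m})$ for every $m$. If $\alpha<1$, then $e_N=O(N^{-c})$ for some $c>0$.
\end{thm}

In words, an event which is unlikely for an independent sample from $\rho(t,\cdot)$ is unlikely for the vortices, however many particles it involves. We apply this to the empirical measure $\mu^N_t=\frac1N\sum_i\delta_{X_i(t)}$. Below, $\rho_t$ denotes the measure $\rho(t,x)\,dx$.

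\begin{thm}\label{thm:emp}
Assume \eqref{data}. There are $C,c>0$ such that for $N\geq2$, $t\in I$, $0<s\leq1$, Borel functions $|\varphi|\leq1$ and Borel sets $E\subset\R^2$ of positive measure,
\begin{align}
\PP\Big(\Big|\int\varphi\,d\mu^N_t-\int\varphi\,d\rho_t\Big|>s\Big)&\leq Ce^{-cNs^2}+e_N,\label{conc}\\
\PP\Big(\Big|\frac{\mu_t^N(E)}{\rho_t(E)}-1\Big|>s\Big)&\leq Ce^{-cN\rho_t(E)s^2}+e_N.\label{local}
\end{align}
\end{thm}

By \eqref{conc} the error is of order $N^{-1/2}$ in probability, and this cannot be improved even at $t=0$. By \eqref{local}, the pointwise estimates of $\theta$ hold for the particles on every set whose expected number of vortices is large. Lastly, we obtain propagation of chaos in total variation.

\begin{thm}\label{thm:chaos}
Assume \eqref{data}. There is $C>0$ such that for $N\geq 2$, $1\leq k\leq N$ and $t\in I$,
$$\sup_{A\subset\R^{2k}}\Big|\PP\big((X_1(t),\dots,X_k(t))\in A\big)-\rho_t^{\otimes k}(A)\Big|\leq C\sqrt{k/N}+e_N .$$
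If $\alpha>1$, then for some $q>1$ the density of the law of $\X(t)$ with respect to $\rho_t^{\otimes N}$ is bounded in $L^q(\rho_t^{\otimes N})$, uniformly in $N$ and $t$. In particular, so is the relative entropy.
\end{thm}

The results have limits. All vortices have the same sign, and Brownian noise is not treated. For $\alpha<1$ we assume smoothness of $\theta$ and prove nothing about it. We do not claim that the rate in Theorem \ref{thm:chaos} is sharp for fixed $k$. As for \eqref{data}, note that for $\alpha>1$ it holds at every positive time, by \eqref{JS}, whenever the initial datum in $L^{2/(\alpha-1)}$ is nonnegative, nonzero and compactly supported.

The proof rests on the fact that \eqref{JS} bounds the derivatives of $\log\theta$. After symmetrization, the interaction then enters the equation for the relative density of the vortices as a pair potential of size $|x-y|^{-1}$. Such a potential has no exponential moments, so the argument of \cite{JW} does not apply to it. Instead we freeze all particles but one and treat the potential as a perturbation of the Dirichlet form of the remaining one. The resulting error is a \emph{bounded} quadratic statistic of the frozen particles (Proposition \ref{prop:key}). For $\alpha\leq1$ this fails on rare clustered configurations. We kill the process there, and an $L^\beta$ estimate with a decreasing exponent shows that little mass is lost.

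Several ingredients are borrowed. The use of the entropy inequality with a degenerate $U$-statistic is from \cite{JW}. Dissipation is used to control singular pairs in \cite{FHM,Sa}, and pointwise bounds for $\log\rho$ in the plane are used in \cite{FW}. The time-dependent exponent goes back to Gross \cite{G}. The splitting of a function into its mean and a fluctuation, one particle at a time, is standard in the theory of Bose gases. Collisions are excluded by the invariant measure argument of \cite{DP}.

Section 2 contains the pointwise estimates of $\theta$ and the construction of the vortex system. In Section 3 we estimate singular pair potentials, and in Section 4 we prove the theorems.

The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided bounds up to constants depending on $\alpha$, $\theta_0$, $I$ and the order of a derivative. Any other dependence is indicated. The notation $\sum_{i\neq j}$ stands for the sum over ordered pairs, and
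$$\ell=\ell(t)=(1+t)^{1/\alpha}.$$

\section{Preliminaries}

\subsection{Stable semigroup}
Let $\nu(z)=c_\alpha|z|^{-2-\alpha}$ be the L\'evy density, so that
$$\Delta^{\alpha/2}\varphi(x)=P.V.\int\big(\varphi(x+z)-\varphi(x)\big)\nu(z)\,dz.$$
We use the scaling $p(t,x)=t^{-2/\alpha}p(1,t^{-1/\alpha}x)$ and the standard bounds (see \cite{BG,Sz})
\begin{equation}\label{p}
p(1,x)\approx(1+|x|)^{-2-\alpha},\qquad|\nabla^kp(t,x)|\lesssim t^{-k/\alpha}p(t,x).
\end{equation}
For $\x=(x_1,\dots,x_n)\in\R^{2n}$ we put $\LL=\sum_i\Delta^{\alpha/2}_{x_i}$ and $\pp(t,\x)=\prod_ip(1+t,x_i)$.

\begin{lemma}\label{lem:lin}
Let a vector field $b$ and a function $\kappa$ have bounded continuous spatial derivatives of all orders on $[0,T]\times\R^{2n}$. Put $\Theta_k(t)=\sum_{j\leq k}(\|\nabla^jb(t)\|_\infty+\|\nabla^j\kappa(t)\|_\infty)$. Let $f$ be the bounded solution of
\begin{equation}\label{lin}
\partial_tf+b\cdot\nabla f+\kappa f=\LL f .
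\end{equation}
If the bounds $f\geq c\,\pp$ and $|\nabla^kf|\leq C_k\pp$, $k\geq0$, hold at $t=0$, then they hold on $[0,T]$ with new positive constants. These depend on $T$, $b$, $\kappa$ only through the integrals $\int_0^T\Theta_k\,dt$.
\end{lemma}

\begin{proof}
By the Feynman--Kac formula, the solution operators $S_{s,t}$ of \eqref{lin} preserve positivity and $C_b^\infty$. We have $\partial_t\pp=\LL\pp$ and $|\nabla\pp|\leq c_n\pp$. Hence $\exp\big(\pm(c_n+1)\int_0^t\Theta_0\big)\pp$ are a supersolution and a subsolution. This gives both bounds for $f$, and also the upper bound for $S_{0,t}\pp(0)$.

Let $F=\sum_{j\leq k}|\nabla^jf|$. Each derivative of $f$ of order at most $k$ solves \eqref{lin} with a source bounded by $C\Theta_kF$. Therefore
$$F(t)\leq CS_{0,t}\pp(0)+C\int_0^t\Theta_k(s)S_{s,t}F(s)\,ds.$$
Since $F$ is bounded, we may iterate this inequality. We get $F(t)\leq C\exp\big(C\int_0^t\Theta_k\big)S_{0,t}\pp(0)$.
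\end{proof}

\subsection{Pointwise estimates of solutions}

\begin{proposition}\label{prop:point}
Assume \eqref{data}. For $t\in I$, $x\in\R^2$ and $k=1,2$,
\begin{equation}\label{point}
\theta(t,x)\approx p(1+t,x),\qquad|\nabla^k\theta(t,x)|\lesssim\ell^{-k}p(1+t,x).
\end{equation}
\end{proposition}

\begin{proof}
On compact time intervals this is Lemma \ref{lem:lin} with $n=1$, $b=u$ and $\kappa=0$. This settles the case $\alpha<1$, and shows that $\|\theta(t)\|_1=M$. For $\alpha>1$ and $t\geq1$ we use \eqref{JS}, that is \cite[Theorems 1.1 and 1.3]{JS}, together with $P_t\theta_0\approx p(1+t,\cdot)$.

Let $\alpha=1$. By \cite[Theorem 1]{CV}, $\|\theta(t)\|_\infty\lesssim1/t$. Fix $k\geq0$ and put $s=k+\frac12$ and $y=\|\nabla^k\theta\|_2^2$. We use H\"older's inequality, the boundedness of $R^\perp$ on $L^{2s/j}$, and the Gagliardo--Nirenberg inequality $\|\nabla^j\theta\|_{2s/j}\lesssim\|\theta\|_\infty^{1-j/s}\|\theta\|_{\dot H^s}^{j/s}$ for $1\leq j\leq k$. They give
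$$y'+2\|\theta\|_{\dot H^s}^2\lesssim\sum_{j=1}^k\int|\nabla^ju|\,|\nabla^{k+1-j}\theta|\,|\nabla^k\theta|\,dx\lesssim\|\theta\|_\infty\|\theta\|^2_{\dot H^s}.$$
Splitting the frequencies at $R$, we also have $y\lesssim M^2R^{2k+2}+R^{-1}\|\theta\|^2_{\dot H^s}$ for all $R>0$. Hence $y'\leq-c\,y^{1+1/(2k+2)}$ for large $t$, and so $\|\nabla^k\theta\|_2\lesssim\ell^{-k-1}$. Since $\|v\|_\infty^2\lesssim\|v\|_2\|\nabla^2v\|_2$, we obtain
$$\|\nabla^ku(t)\|_\infty\lesssim\ell^{-k-2},\qquad k\geq0.$$
These bounds are integrable in time. Thus Lemma \ref{lem:lin} yields the first part of \eqref{point}, and also the case $m=0$ of
\begin{equation}\label{ind}
|\nabla^k\theta(t,x)|\lesssim\ell^{-\min(k,m)}p(1+t,x)\quad\text{for all }k\geq0 .
\end{equation}
Suppose that \eqref{ind} holds for some $m$. For $t\geq1$ we write
$$\nabla^k\theta(t)=\nabla^kP_t\theta_0-\int_0^{t/2}\nabla^kP_{t-r}\operatorname{div}(u\theta)(r)\,dr-\int_{t/2}^tP_{t-r}\nabla^k(u\cdot\nabla\theta)(r)\,dr.$$
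By \eqref{p} and the semigroup property, the three terms are bounded by $p(1+t,x)$ times $Ct^{-k}$, $Ct^{-k-1}$ and $Ct^{-1-\min(k+1,m)}$, respectively. So \eqref{ind} holds for $m+1$. The case $m=2$ completes the proof.
\end{proof}

\subsection{Point vortices}
Fix a smooth positive radial function $g_1$ with $g_1=g$ for $|x|\geq1$ and $g_1\geq1/(2\pi)$ for $|x|\leq1$. Put $g_\delta(x)=\delta^{-1}g_1(x/\delta)$ and $K_\delta=\nabla^\perp g_\delta$. The kernel $K_\delta$ is odd and divergence free, and
\begin{equation}\label{gd}
\begin{gathered}
g_\delta\lesssim g,\qquad\|g-g_\delta\|_1\lesssim\delta,\qquad|K_\delta(x)|\lesssim|x|^{-2},\\
|\Delta^{\alpha/2}g_\delta(x)|\lesssim(\delta+|x|)^{-1-\alpha}.
\end{gathered}
\end{equation}
Let $\X^\delta$ solve \eqref{vort} with $K_\delta$ in place of $K$, with the same noises and initial positions. Its drift is
\begin{equation}\label{b}
b_i(\x)=\frac MN\nabla_{x_i}^\perp H_\delta(\x),\qquad H_\delta(\x)=\sum_{i<j}g_\delta(x_i-x_j).
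\end{equation}
As $\operatorname{div}b=0$, the density $f^\delta$ of $\X^\delta(t)$ solves \eqref{lin} with $\kappa=0$. In particular, $f^\delta\leq\|\rho(0)\|_\infty^N$.

We say that a solution of \eqref{vort} has no collisions if, almost surely, the mutual distances are bounded below on bounded time intervals. Such a solution is unique, because $K$ is Lipschitz away from the origin.

\begin{lemma}\label{lem:coll}
A solution $\X$ without collisions exists. For all $N$ and $T$, the probability that $\X^\delta=\X$ on $[0,T]$ tends to one as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\tau_\delta$ be the first time at which two components of $\X^\delta$ are at distance at most $\delta$. Up to this time $\X^\delta$ solves \eqref{vort}, and agrees with $\X^{\delta'}$ for all $\delta'<\delta$. So it suffices to show that $\PP(\tau_\delta\leq T)\to0$. In this proof constants may depend on $N$ and $T$.

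Let $\zeta_R$ be the first time at which $|\X^\delta|>R$. Since $K_\delta$ is odd and $K_\delta(x)\perp x$, we have $\x\cdot b(\x)=0$. The function $\Phi(\x)=\log(1+|\x|^2)$ therefore satisfies $b\cdot\nabla\Phi=0$. Moreover, $|\LL\Phi|\leq C$ and $\EE\Phi(\X(0))<\infty$. By It\^o's formula and Fatou's lemma, $\PP(\zeta_R\leq T)\leq C/\log R$, uniformly in $\delta$.

Next, $b\cdot\nabla H_\delta=0$ by \eqref{b}, and $H_\delta(\X^\delta(\tau_\delta))\geq1/(2\pi\delta)$. We apply Dynkin's formula at the time $\min(\tau_\delta,\zeta_R,T)$ and use \eqref{gd} and the bound for $f^\delta$. This gives
$$\frac{\PP\big(\tau_\delta\leq\min(\zeta_R,T)\big)}{2\pi\delta}\leq C+C_R\int_{|z|\leq2R}(\delta+|z|)^{-1-\alpha}dz.$$
The right-hand side is $o(1/\delta)$, as $\alpha<2$. We let $\delta\to0$ and then $R\to\infty$.
\end{proof}

\section{Estimates of singular pair potentials}

In this section $\rho$ is any probability density on $\R^2$ with
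\begin{equation}\label{rho}
c_0^{-1}p(1,x)\leq\rho(x)\leq c_0\,p(1,x),
\end{equation}
and implicit constants depend only on $\alpha$ and $c_0$. For functions on $\R^{2N}$ we write $\av F=\int F\,d\rho^{\otimes N}$ and $\Ent(F)=\av{F\log F}-\av F\log\av F$. Let
$$\cE(\psi)=\iint\big(\psi(x)-\psi(y)\big)^2\rho(x)\nu(x-y)\,dx\,dy .$$
For $\Psi$ on $\R^{2N}$, we let $\cE_i(\Psi)$ be this form applied in the variable $x_i$, and we put $\cD(\Psi)=\sum_i\av{\cE_i(\Psi)}$. The space of all $\chi\in L^2(\rho)$ with $\int\chi\rho=0$ and $\cE(\chi)<\infty$ is denoted by $\cH$.

\begin{lemma}\label{lem:sob}
For $\chi\in\cH$, $\Phi\in L^{2/\alpha}(\R^2)$ and $y\in\R^2$,
\begin{align}
\int\chi^2\rho&\lesssim\cE(\chi),\label{poinc}\\
\int|\Phi|\chi^2\rho&\lesssim\|\Phi\|_{2/\alpha}\,\cE(\chi),\label{form}\\
\int_{|x-y|<1}\frac{|\chi(x)|}{|x-y|}\rho(x)\,dx&\lesssim\cE(\chi)^{1/2}.\label{dual}
\end{align}
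In particular, $\cH$ is a Hilbert space with the norm $\cE^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{p} and \eqref{rho}, $\min(\rho(x),\rho(y))\lesssim\nu(x-y)$. Hence $\rho(x)\rho(y)\lesssim(\rho(x)+\rho(y))\nu(x-y)$. Multiplying by $(\chi(x)-\chi(y))^2$ and integrating, we get \eqref{poinc}.

Divide the plane into unit squares $Q$. On each of them $\rho\approx\rho_Q:=\sup_Q\rho$. Let $q=4/(2-\alpha)$. The embedding $H^{\alpha/2}(Q)\subset L^q(Q)$ and \eqref{poinc} give
$$\sum_Q\rho_Q\|\chi\|^2_{L^q(Q)}\lesssim\cE(\chi).$$
Now \eqref{form} follows from H\"older's inequality on each square. So does \eqref{dual}, because a unit disc meets at most nine squares and the exponent conjugate to $q$ is smaller than $2$.
\end{proof}

We call a symmetric function $v(x,y)$ \emph{centered} if $\int v(x,y)\rho(y)\,dy=0$ for all $x$. The centering of a symmetric function $w$ is
$$\widehat w(x,y)=w(x,y)-\bar w(x)-\bar w(y)+\int\bar w\rho,\qquad\text{where }\ \bar w(x)=\int w(x,y)\rho(y)\,dy.$$
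We also put
$$V_w(\x)=\frac1N\sum_{i\neq j}w(x_i,x_j).$$
The next lemma is known \cite[Theorem 4]{JW}. We include a martingale proof in the manner of \cite{LLN}.

\begin{lemma}\label{lem:U}
If $v$ is centered and $|v|\leq m$, then for every bounded $\Psi$,
$$\av{V_v\Psi^2}\leq4em\big(\Ent(\Psi^2)+\av{\Psi^2}\big).$$
\end{lemma}

\begin{proof}
Martingale differences satisfy $\|\sum d_j\|_k^2\leq(k-1)\sum\|d_j\|_k^2$ for $k\geq2$, see \cite{Rio}. Under $\rho^{\otimes N}$, we apply this to $d_j=\sum_{i<j}v(x_i,x_j)$, and then to each $d_j$ conditionally on $x_j$. We obtain $\|V_v\|_k\leq2km$ for all integers $k\geq1$. Hence $\av{\exp(V_v/(4em))}\leq2$. The claim follows from the entropy inequality $\av{F\Psi^2}\leq\Ent(\Psi^2)+\av{\Psi^2}\log\av{e^F}$.
\end{proof}

We now describe the configurations which have to be discarded. Let $0<\eta<1$. If $\alpha>1$, we put $r_0=0$. If $\alpha\leq1$, we put $r_0=\eta N^{-L}$, where $L=1+\alpha/8$ for $\alpha<1$, and $L>1$ is arbitrary for $\alpha=1$. Let
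$$U(x)=|x|^{-1}\one_{\{r_0\leq|x|<\eta\}}.$$
For $\alpha>1$ we set $\Gamma=0$. For $\alpha\leq1$ we set
\begin{align*}
B&=\Big\{\x:\Big\|\frac1N\sum_jU(\cdot-x_j)\Big\|_{2/\alpha}>\sqrt\eta\Big\},\\
\Gamma(\x)&=\frac1N\sum_{i\neq j}\frac{\one_{\{|x_i-x_j|<r_0\}}}{|x_i-x_j|}+\frac N{r_0}\one_B(\x).
\end{align*}
Note that $\Gamma$ does not depend on $\rho$.

\begin{lemma}\label{lem:rare}
Let $\alpha\leq1$. There is $\eta_0=\eta_0(\alpha,c_0)>0$ such that $\av\Gamma\leq C_{\eta,L}N^{1-L}$ for $\eta\leq\eta_0$ and $N\geq2$.
\end{lemma}

\begin{proof}
The first term of $\Gamma$ has mean at most $CNr_0$. It remains to estimate $\rho^{\otimes N}(B)$ for large $N$.

Put $\sigma=\alpha/8$ and consider the radii $r=2^{-k}\eta\in[r_0,\eta]$. There are at most $1+L\log_2N$ of them. Given $x_j$, the number of $i\neq j$ with $|x_i-x_j|<2r$ is binomial, with mean at most $\lambda_r=4\pi\|\rho\|_\infty Nr^2$. By the exponential Chebyshev inequality, it exceeds $2\lambda_r+N^\sigma$ with probability at most $\exp(-N^\sigma)$. Hence, outside a set of probability $N(1+L\log_2N)\exp(-N^\sigma)$, every disc of any of these radii $r$ contains at most $C(Nr^2+N^\sigma)$ points $x_j$.

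For such a configuration let $F_r=\frac2{Nr}\sum_j\one_{\{|\cdot-x_j|<r\}}$. Then $\frac1N\sum_jU(\cdot-x_j)\leq\sum_rF_r$. We have $\|F_r\|_1=2\pi r$ and $\|F_r\|_\infty\lesssim r+N^{\sigma-1}/r$. By interpolation and the choice of $L$,
$$\|F_r\|_{2/\alpha}\lesssim r+N^{(\sigma-1)(1-\alpha/2)}r^{\alpha-1}\leq r+\eta^{\alpha-1}N^{-\alpha/4}.$$
The sum over $r$ is at most $C\eta+C_{\eta,L}N^{-\alpha/4}\log N$. This is less than $\sqrt\eta$ if $\eta$ is small and $N$ is large in terms of $\eta$ and $L$. So $\rho^{\otimes N}(B)$ decays faster than any power of $N$.
\end{proof}

The following inequality is the main step of the paper.

\begin{proposition}\label{prop:key}
For every $\eps>0$ there are $\eta$ and $C$, depending only on $\eps$, $\alpha$ and $c_0$, with $\eta\leq\eta_0$ if $\alpha\leq1$, such that the following holds. If $v$ is centered and $|v(x,y)|\leq1+|x-y|^{-1}$, then for all $N\geq2$ and all bounded Lipschitz functions $\Psi$,
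\begin{equation}\label{key}
\av{V_v\Psi^2}\leq\eps\,\cD(\Psi)+C\Ent(\Psi^2)+C\av{(1+\Gamma)\Psi^2}.
\end{equation}
\end{proposition}

\begin{proof}
We restrict $v$ to the sets $\{|x-y|<r_0\}$, $\{r_0\leq|x-y|<\eta\}$ and $\{|x-y|\geq\eta\}$. Let $v_0$, $v_1$, $v_2$ be the centerings of the three pieces. Then $v=v_0+v_1+v_2$ and
\begin{gather*}
|v_0(x,y)|\leq\frac{2\cdot\one_{\{|x-y|<r_0\}}}{|x-y|}+Cr_0,\\
|v_1(x,y)|\leq2U(x-y)+C\eta,\qquad|v_2|\leq8/\eta.
\end{gather*}
Since $Nr_0\leq1$, we have $V_{v_0}\leq2\Gamma+C$. The term with $v_2$ is covered by Lemma \ref{lem:U}. We are left with
$$V_{v_1}=\sum_i\Phi_i,\qquad\Phi_i=\frac1N\sum_{j\neq i}v_1(x_i,x_j).$$

By \eqref{poinc} and \eqref{dual}, for every $y$ there is $\xi(y)\in\cH$ such that
$$\int\chi(x)v_1(x,y)\rho(x)\,dx=(\chi,\xi(y))_\cH\quad\text{for }\chi\in\cH,\qquad\|\xi(y)\|_\cH\lesssim1 .$$
The bound is uniform in $\eta$ and $r_0$. As $v_1$ is centered, $\int\xi(y)\rho(y)\,dy=0$. We put
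$$\Xi_i=\frac1N\sum_{j\neq i}\xi(x_j),\qquad n_i=\Big\|\frac1N\sum_{j\neq i}U(\cdot-x_j)\Big\|_{2/\alpha}.$$
Neither of these depends on $x_i$.

Fix $i$ and all the variables $x_j$ with $j\neq i$. As a function of $x_i$, write $\Psi=\bar\psi+\chi$, where $\bar\psi$ is a constant and $\chi\in\cH$. Since $\int\Phi_i\rho\,dx_i=0$, the term with $\bar\psi^2$ drops out. Using \eqref{poinc}, \eqref{form} and $\bar\psi^2\leq\int\Psi^2\rho\,dx_i$, we get
\begin{equation}\label{one}
\begin{aligned}
\int\Phi_i\Psi^2\rho\,dx_i&=\int\Phi_i\chi^2\rho\,dx_i+2\bar\psi\,(\chi,\Xi_i)_\cH\\
&\leq\Big(C_1(n_i+\eta)+\frac\eps2\Big)\cE_i(\Psi)+\frac2\eps\|\Xi_i\|_\cH^2\int\Psi^2\rho\,dx_i,
\end{aligned}
\end{equation}
where $C_1$ depends only on $\alpha$ and $c_0$.

If $\alpha>1$, then always $n_i\leq\|U\|_{2/\alpha}\lesssim\eta^{\alpha-1}$, and we choose $\eta$ so that $C_1(n_i+\eta)\leq\eps/2$. If $\alpha\leq1$, we choose $\eta\leq\eta_0$ with $C_1(\sqrt\eta+\eta)\leq\eps/2$, and we use \eqref{one} only when $n_i\leq\sqrt\eta$. When $n_i>\sqrt\eta$, we have $\x\in B$ for every $x_i$, and we use the bound $|\Phi_i|\leq8/r_0$ instead. In both cases, integrating in the other variables and summing over $i$, we obtain
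$$\av{V_{v_1}\Psi^2}\leq\eps\,\cD(\Psi)+\frac2\eps\Big\langle\sum_i\|\Xi_i\|_\cH^2\,\Psi^2\Big\rangle+8\av{\Gamma\Psi^2}.$$
Finally,
$$\sum_i\|\Xi_i\|_\cH^2=\frac{N-2}{N^2}\sum_{j\neq k}(\xi(x_j),\xi(x_k))_\cH+\frac{N-1}{N^2}\sum_j\|\xi(x_j)\|^2_\cH .$$
The last term is bounded by a constant. The kernel $(\xi(x),\xi(y))_\cH$ is bounded and centered, so Lemma \ref{lem:U} applies to the first one. This proves \eqref{key}.
\end{proof}

\section{Comparison with independent particles}

We return to $\rho=\theta/M$. Let $\bar f(t,\x)=\prod_i\rho(t,x_i)$. From now on $\av\cdot$, $\Ent$ and $\cD$ refer to the density $\rho(t,\cdot)$ at the time under consideration. We fix $N\geq2$ and $0<\delta\leq1/N$, and we let $b$ be the drift \eqref{b}. Put $a=\nabla\log\rho$ and
$$W(t,\x)=\sum_i\big(u(t,x_i)-b_i(\x)\big)\cdot a(t,x_i).$$

\begin{lemma}\label{lem:W}
There is a constant $c_2$, independent of $N$, $\delta$, $L$ and $t\in I$, such that for bounded Lipschitz $\Psi$,
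$$\av{W\Psi^2}\leq\cD(\Psi)+c_2\ell^{-3}\big(\Ent(\Psi^2)+\av{\Psi^2}\big)+\av{\kappa_0\Psi^2},$$
where $\kappa_0(t,\x)=c_2\ell^{-3}\Gamma(\x/\ell)$. If $\alpha>1$, then $\kappa_0=0$. If $\alpha\leq1$, then
$$\int_I\av{\kappa_0}dt\leq C_LN^{1-L}.$$
\end{lemma}

\begin{proof}
Let $u_\delta=K_\delta*\theta=g_\delta*\nabla^\perp\theta$. By \eqref{point} and \eqref{gd},
\begin{equation}\label{a}
|a|\lesssim\ell^{-1},\qquad|\nabla a|\lesssim\ell^{-2},\qquad|u_\delta|\lesssim\ell^{-2},\qquad|u-u_\delta|\lesssim\delta\ell^{-3}.
\end{equation}
Since $K_\delta$ is odd, we have $-\sum_ib_i\cdot a(x_i)=V_w$, where
$$w(x,y)=-\frac M2K_\delta(x-y)\cdot\big(a(x)-a(y)\big).$$
Recall that $a\rho=\nabla\rho$ and $\operatorname{div}K_\delta=0$. Hence $\bar w=-\frac12u_\delta\cdot a$ and $\int\bar w\rho=0$. It follows that
$$W=V_{\widehat w}+\sum_i\Big(u-\frac{N-1}Nu_\delta\Big)(x_i)\cdot a(x_i).$$
By \eqref{a} and $N\delta\leq1$, the last sum is bounded by $C\ell^{-3}$. By \eqref{gd} and \eqref{a},
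$$|\widehat w(\ell x,\ell y)|\leq c_1\ell^{-3}\big(1+|x-y|^{-1}\big).$$

By \eqref{point}, the density $\ell^2\rho(t,\ell x)$ satisfies \eqref{rho} with $c_0$ independent of $t$. We apply Proposition \ref{prop:key} to this density, with $v(x,y)=c_1^{-1}\ell^3\widehat w(\ell x,\ell y)$ and $\eps=1/c_1$. The change of variables multiplies $\cD$ by $\ell^\alpha$ and does not affect $\av\cdot$ or $\Ent$. Since $\ell^{\alpha-3}\leq1$, the inequality follows. The last assertion follows from Lemma \ref{lem:rare}, because $\int_0^\infty\ell^{-3}dt<\infty$.
\end{proof}

Fix $T\in I$ and a nonnegative $\kappa\in C_c^\infty([0,T]\times\R^{2N})$. Let $f$ solve \eqref{lin} with $f(0)=\bar f(0)$, and put $h=f/\bar f$. So $f$ is the density of the process $\X^\delta$ killed at the rate $\kappa$. We have
\begin{equation}\label{mass}
f\leq f^\delta,\qquad\int\big(f^\delta-f\big)(t,\x)\,d\x=\int_0^t\av{\kappa h}ds .
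\end{equation}
By Lemma \ref{lem:lin}, the functions $h$ and $1/h$ and their spatial derivatives are bounded on $[0,T]\times\R^{2N}$. These bounds depend on $N$, $\delta$, $T$ and $\kappa$, and they only serve to justify the next computation. By \eqref{mass}, the upper bound for $h$ does not depend on $\kappa$.

\begin{lemma}\label{lem:G}
Let $\beta\colon[0,T]\to(1,2]$ be smooth, $\Psi=h^{\beta/2}$ and $G=\av{\Psi^2}$. Then
$$G'\leq(\beta-1)\big(\av{W\Psi^2}-\cD(\Psi)\big)-\beta\av{\kappa\Psi^2}+\frac{\beta'}\beta\big(\Ent(\Psi^2)+G\log G\big).$$
\end{lemma}

\begin{proof}
Since $G=\int f^\beta\bar f^{1-\beta}$, we have
$$G'=\beta\int h^{\beta-1}\partial_tf-(\beta-1)\int h^\beta\partial_t\bar f+\frac{\beta'}\beta\av{\Psi^2\log\Psi^2}.$$
The function $\bar f$ solves \eqref{lin} with the drift $(u(x_i))_{i}$ and without killing. As $\operatorname{div}b=0$,
$$-\beta\int h^{\beta-1}b\cdot\nabla f=-(\beta-1)\int h^\beta\,b\cdot\nabla\bar f .$$
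Thus the two transport terms add up to $(\beta-1)\av{W\Psi^2}$. The killing gives $-\beta\av{\kappa\Psi^2}$.

By the symmetry of $\LL$, the remaining terms are equal to
$$\beta\int f\,\LL h^{\beta-1}-(\beta-1)\int\bar f\,\LL h^\beta=-\sum_i\iint J\big(h(\x),h(\x^{i,z})\big)\bar f(\x)\nu(z)\,dz\,d\x .$$
Here $\x^{i,z}$ is $\x$ with $x_i$ replaced by $x_i+z$, and
$$J(r,s)=r^\beta-\beta rs^{\beta-1}+(\beta-1)s^\beta .$$
We claim that $J(r,s)\geq(\beta-1)(r^{\beta/2}-s^{\beta/2})^2$. By homogeneity we may take $s=1$ and $r=y^{2/\beta}$. Then the claim reads $(2-\beta)y^2+2(\beta-1)y\geq\beta y^{2/\beta}$, which is the weighted inequality between the arithmetic and geometric means. Hence these terms are at most $-(\beta-1)\cD(\Psi)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Existence and uniqueness are given by Lemma \ref{lem:coll}. We define $\beta(t)$ and $\gamma$ by
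$$1-\frac1{\beta(t)}=\frac12\exp\Big(-c_2\int_0^t\ell^{-3}ds\Big),\qquad\gamma=\frac12\exp\Big(-c_2\int_0^\infty\ell^{-3}ds\Big).$$
Then $\beta'=-c_2\ell^{-3}\beta(\beta-1)$ and $2\geq\beta(t)\geq\beta_*:=1/(1-\gamma)>1$.

If $\alpha>1$, we take $\kappa=0$. If $\alpha\leq1$, we take $\kappa\geq0$ close to $\kappa_0$ in $L^1(\bar f\,d\x\,dt)$. Since $h$ has an upper bound independent of $\kappa$, we can arrange that
\begin{equation}\label{kappa}
\int_0^T\av{|\kappa-\kappa_0|\Psi^2}dt\leq1,\qquad\int_0^T\av\kappa dt\leq2C_LN^{1-L}.
\end{equation}

We combine Lemmas \ref{lem:W} and \ref{lem:G}. The terms with $\cD(\Psi)$ cancel, and so do the terms with $\Ent(\Psi^2)$, by the choice of $\beta$. Moreover, $-G\log G\leq1$ and $(\beta-1)\kappa_0-\beta\kappa\leq|\kappa-\kappa_0|-\kappa$. Therefore
$$G'+\av{\kappa\Psi^2}\leq c_2\ell^{-3}(1+G)+\av{|\kappa-\kappa_0|\Psi^2}.$$
Since $G(0)=1$, Gronwall's inequality and \eqref{kappa} give
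\begin{equation}\label{bound}
\av{h^{\beta(t)}}+\int_0^t\av{\kappa h^\beta}ds\leq C,\qquad t\leq T,
\end{equation}
with $C\geq1$ independent of $N$, $\delta$, $L$ and $T$.

Next we estimate the lost mass for $\alpha\leq1$. For $\lambda\geq1$ we have $h\leq\lambda+\lambda^{1-\beta_*}h^\beta$. We take $\lambda=N^{(L-1)/\beta_*}$. By \eqref{kappa} and \eqref{bound},
$$\int_0^T\av{\kappa h}dt\leq2C_L\lambda N^{1-L}+C\lambda^{1-\beta_*}\leq C_L'N^{-(L-1)\gamma}=:e_{N,L}.$$
For $\alpha>1$ no mass is lost, and we put $e_{N,L}=0$. By \eqref{mass}, H\"older's inequality and \eqref{bound},
$$\PP\big(\X^\delta(t)\in A\big)\leq\av{h\one_A}+e_{N,L}\leq C\av{\one_A}^{1-1/\beta(t)}+e_{N,L}\leq C\av{\one_A}^\gamma+e_{N,L}.$$
We let $\delta\to0$ and use Lemma \ref{lem:coll}. As $T\in I$ was arbitrary, \eqref{main} follows. For $\alpha<1$ we obtain $e_N=O(N^{-\alpha\gamma/8})$. For $\alpha=1$ we take $e_N=\inf_{L>1}e_{N,L}$, which is allowed because $C$ and $\gamma$ do not depend on $L$.
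\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:emp}]
Under $\rho_t^{\otimes N}$, the event in \eqref{conc} has probability at most $2e^{-Ns^2/2}$, by Hoeffding's inequality. The event in \eqref{local} has probability at most $2e^{-N\rho_t(E)s^2/3}$, by Chernoff's bound. We apply \eqref{main} to these two events.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:chaos}]
Form $n=\lfloor N/k\rfloor\geq N/(2k)$ disjoint blocks of $k$ particles. Let $Y$ be the fraction of the blocks which belong to $A$ at time $t$, minus $\rho_t^{\otimes k}(A)$. The vortices are exchangeable, so the quantity to be estimated is $|\EE Y|$. By Hoeffding's inequality and \eqref{main},
$$|\EE Y|\leq\int_0^1\PP(|Y|>s)\,ds\leq C\int_0^1e^{-2\gamma ns^2}ds+e_N\leq C\sqrt{k/N}+e_N .$$

Now let $\alpha>1$. By \eqref{main}, the law of $\X(t)$ has a density $h_N$ with respect to $\rho_t^{\otimes N}$. Taking $A=\{h_N>\lambda\}$ in \eqref{main}, we get
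$$\rho_t^{\otimes N}(h_N>\lambda)\leq(C/\lambda)^{1/(1-\gamma)}.$$
Hence $h_N$ is bounded in $L^q(\rho_t^{\otimes N})$ for every $q<1/(1-\gamma)$. The bound for the relative entropy follows from $h_N\log h_N\leq h_N^q/(q-1)$ for such $q>1$.
\end{proof}

\end{document}
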